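# A categorification of the affine $q$-Schur superalgebra $\widehat{\mathbf S}_P(n,r)$ for all $n$ and $r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackaay and Thiel categorified the affine $q$-Schur algebra $\widehat{\mathbf S}(n,n)$ over $\mathbb Q(q)$, for $n\ge3$. We allow any set $P$ of the $n$ colors to be odd, and categorify the resulting affine $q$-Schur superalgebra for all $n,r\ge1$, over any ground field. The construction uses bimodules in complexes of extended affine Soergel diagrams. We determine its Grothendieck group exactly over $\mathbb Z[q^{\pm1}]$.

**Contents.** 1. Introduction. 2. Affine quantum Schur superalgebras. 3. A categorification of $\widehat{\mathbf S}_P(n,r)$. 4. Two useful descriptions. 5. The Grothendieck group.

## 1. Introduction

Green's affine $q$-Schur algebra $\widehat{\mathbf S}(n,r)$ is the commutant of the extended affine Hecke algebra on a tensor space with $n$ colors [Gr]. Mackaay and Thiel categorified it over $\mathbb Q(q)$ by string diagrams, for $3\le r<n$ in [MT1] and for $r=n\ge3$ in [MT2]. For general $n$ and $r$ one can use perverse sheaves [GV, Lu] or singular Soergel bimodules [Wi, Ab3]. In all these works every color is even.

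Here an arbitrary subset $P\subseteq\{1,\dots,n\}$ of the colors is odd. The commutant is then the affine $q$-Schur superalgebra $\widehat{\mathbf S}_P(n,r)$. For all $n,r\ge1$, all $P$ and every ground field, we construct a 2-category $\widehat{\mathcal S}_P(n,r)$ with idempotent complete triangulated hom-categories. Theorem 5.3 shows that
$$K_0(\widehat{\mathcal S}_P(n,r))\otimes\mathbb Q(q)\;\cong\;\widehat{\mathbf S}_P(n,r)\otimes\mathbb Q(q).$$
The algebra of [MT2] is the case $P=\emptyset$, $r=n$.

The Grothendieck group is not completed, and we find it exactly over $\mathbb Z[q^{\pm1}]$. It is spanned by the standard basis elements, each multiplied by one factor $q-q^{-1}$ for every strand that it turns from odd to even. Proposition 5.4 shows in what sense such factors are unavoidable.

The 2-category has three further properties. Every 1-morphism has both adjoints and is an iterated cone of webs on a cylinder. The odd Chevalley 1-morphisms square to zero. Finally, it is the full commutant of the Hecke category on a categorified tensor space, which lifts Green's definition.

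We attach an algebra object to each weight. An even block contributes a nilHecke algebra, and an odd block contributes the simple quotient of the unit object. The main step, Proposition 3.9, classifies the bimodules supported on one double coset.

Several ideas come from earlier work. Algebra objects in Soergel categories are used in [MMMT, MMV], and singular Soergel bimodules are recovered from ordinary ones in [Re]. Our odd algebras describe the antispherical category [LW], and are related to Hogancamp's categorified symmetrizers [Ho]. On the super side, Sartori categorified tensor powers of the vector representation [Sa], Khovanov and Sussan categorified the positive half of quantum $\mathfrak{gl}(m|1)$ [KS], and Oblomkov and Rozansky studied $\mathfrak{gl}(m|k)$ link invariants by matrix factorizations [OR]. A rescaled odd generator already appears in Tian's work on $\mathfrak{sl}(1|1)$ [Ti]. We know of no published categorification of the affine $q$-Schur superalgebras.

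One limitation should be stated. Our 2-category is built from Soergel diagrams, but we do not present it by generators and relations in the style of Khovanov and Lauda, as [MT2] does. For $P=\emptyset$ it consists of complexes of singular Soergel bimodules, so the new content is the case $P\neq\emptyset$. Like [MT2], we set the deformation parameter $y$ of [MT1] to zero.

## 2. Affine quantum Schur superalgebras

This section defines the algebras and their standard bases.

### 2.1. The extended affine Hecke algebra

Fix $r\ge1$. Let $W$ be the group of bijections $w$ of $\mathbb Z$ with $w(i+r)=w(i)+r$. It is generated by the rotation $\rho(i)=i+1$ and the simple reflections $s_i=(i,i+1)$, $i\in\mathbb Z/r$. For $r=1$ there are no reflections. We put $\ell(\rho)=0$, and elements involving different powers of $\rho$ are incomparable in the Bruhat order. A set $I$ of simple reflections generates a subgroup $W_I$.

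The Hecke algebra $H$ has the $\mathbb Z[q^{\pm1}]$-basis $T_w$, $w\in W$. Its relations are $T_xT_y=T_{xy}$ when the lengths add, and
$$(T_s-q^{-1})(T_s+q)=0 .$$

### 2.2. The affine $q$-Schur superalgebra

A *signed composition* $\lambda$ is a finite sequence of non-negative integers with sum $r$, each declared even or odd. It cuts $\{1,\dots,r\}$ into consecutive blocks. Every integer inherits a $\lambda$-parity from the block containing its residue modulo $r$. Let $o(\lambda)$ be the sum of the parts declared odd.

Let $I_\lambda$, respectively $J_\lambda$, be the set of $s_i$ with $1\le i<r$ such that $i$ and $i+1$ lie in the same even, respectively odd, block. Put $S_\lambda=I_\lambda\sqcup J_\lambda$ and $W_\lambda=W_{S_\lambda}$. The Hecke algebra of $W_\lambda$ has a character $\chi_\lambda$ sending $T_s$ to $q^{-1}$ for $s\in I_\lambda$ and to $-q$ for $s\in J_\lambda$. Put
$$z_\lambda=\sum_{u\in W_\lambda}\chi_\lambda(T_u)T_u .$$

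**Definition 2.1.** Let $\Lambda_P(n,r)$ be the set of signed compositions with $n$ parts in which the $i$th part is declared odd exactly when $i\in P$. The *affine $q$-Schur superalgebra* is
$$\widehat{\mathbf S}_P(n,r)=\operatorname{End}_H\Big(\bigoplus_{\lambda\in\Lambda_P(n,r)}z_\lambda H\Big).$$

For $P=\emptyset$ this is the integral form of Green's algebra. The finite analogue is studied in [DR], and affine super Schur–Weyl duality in [Fl].

### 2.3. The standard basis

Let $D(\lambda,\mu)$ be the set of shortest elements $d$ of the double cosets $O_d=W_\lambda dW_\mu$. We use three standard facts.

- Each element of $O_d$ can be written as $udv$, with $u\in W_\lambda$, $v\in W_\mu$ and the lengths adding.
- For $I\subseteq S_\lambda$ and $I'\subseteq S_\mu$, the group $W_I\cap dW_{I'}d^{-1}$ is generated by $I\cap dI'd^{-1}$.
- If $w\in O_d$, $w'\in O_{d'}$ and $w\le w'$, then $d\le d'$.

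The *cells* of $d$ are the orbits of $W_\lambda\cap dW_\mu d^{-1}$ on $\{1,\dots,r\}$. The $\lambda$-parity of $i$ and the $\mu$-parity of $d^{-1}(i)$ are constant on a cell. We call the cell *even* if both are even, *odd* if both are odd, and *mixed* otherwise. We call $d$ *admissible* if all its mixed cells are singletons, that is, if
$$I_\lambda\cap dJ_\mu d^{-1}=\emptyset=J_\lambda\cap dI_\mu d^{-1}.$$
Let $c(d)$ be the number of $i\in\{1,\dots,r\}$ such that $i$ is $\lambda$-even and $d^{-1}(i)$ is $\mu$-odd.

**Lemma 2.2.** For admissible $d$ there is a unique $\theta_d\in z_\lambda H\cap Hz_\mu$ supported on $O_d$ in which $T_d$ has coefficient $1$. These elements form a basis of $z_\lambda H\cap Hz_\mu$, and the maps $\phi_d\colon z_\mu\mapsto\theta_d$ form a basis of $\operatorname{Hom}_H(z_\mu H,z_\lambda H)$.

*Proof.* An element $h=\sum h_wT_w$ lies in $z_\lambda H$ if and only if $T_sh=\chi_\lambda(T_s)h$ for all $s\in S_\lambda$. This says that $h_{sw}=\chi_\lambda(T_s)h_w$ whenever $sw>w$. The same holds on the right. Since $z_\mu H$ is induced from $\chi_\mu$, evaluation at $z_\mu$ identifies the Hom space with $z_\lambda H\cap Hz_\mu$.

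For $h$ in this intersection, $h_d$ determines all coefficients on $O_d$. If $sd=dt$ with $\chi_\lambda(T_s)\ne\chi_\mu(T_t)$, then $h_d=0$. If $d$ is admissible, the two characters match on $W_\lambda\cap dW_\mu d^{-1}$, and we take
$$\theta_d=\sum_u\chi_\lambda(T_u)\,T_uT_dz_\mu=\sum_v\chi_\mu(T_v)\,z_\lambda T_dT_v .$$
Here $u$ and $v$ run over the shortest coset representatives of that subgroup in $W_\lambda$ and of its conjugate in $W_\mu$. ∎

**Definition 2.3.** Let $\widehat{\mathbf S}{}'_P(n,r)\subseteq\widehat{\mathbf S}_P(n,r)$ be the $\mathbb Z[q^{\pm1}]$-span of the elements $(q-q^{-1})^{c(d)}\phi_d$.

Theorem 5.3 will show in particular that this is a subalgebra.

## 3. A categorification of $\widehat{\mathbf S}_P(n,r)$

### 3.1. Complexes of Soergel diagrams

Fix a field $\Bbbk$. Let $R=\Bbbk[x_1,\dots,x_r]$, with $\deg x_i=2$, $x_{i+r}=x_i$, $w(x_i)=x_{w(i)}$ and $\alpha_{s_i}=x_i-x_{i+1}$. Write $R^I$ for the $W_I$-invariants. Let $Q$ be obtained from $R$ by inverting all nonzero homogeneous elements. Our grading shift is $M(k)^i=M^{i+k}$.

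Let $\mathcal D$ be the Karoubi envelope of the diagrammatic Hecke category of this realization [EW1, EW2], extended by an invertible object $B_\rho$ which rotates the colors. For $\Bbbk=\mathbb Q$ and $r\ge3$ this is the category of [MT1, §2] at $y=0$. It is generated by $B_\rho^{\pm1}$ and self-dual objects $B_s$. The two dots $\mathbf 1(-1)\to B_s\to\mathbf 1(1)$ compose to $\alpha_s$. We write products by juxtaposition and duals as $Y^*$.

Let $\mathcal K=K^b(\mathcal D)$, regarded as a monoidal stable $\infty$-category (see [LMRSW]), and let $\mathcal K^+$ be its ind-completion. Algebras and bimodules in $\mathcal K^+$ are meant in the homotopy coherent sense of [HA]. The complex $\operatorname{RHOM}(X,Y)$ has cohomology
$$\operatorname{HOM}^j(X,Y)=\bigoplus_k\operatorname{Hom}(X,Y(k)[j]).$$
Symmetric polynomials slide through all diagrams. So whether a morphism space is finitely generated or torsion-free over $R$ does not depend on the region in which $R$ acts.

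The Rouquier complexes $\Delta_s$ and $\nabla_s$ are defined by the triangles
$$\Delta_s\to B_s\to\mathbf 1(1),\qquad \mathbf 1(-1)\to B_s\to\nabla_s .$$
Put $\Delta_\rho=\nabla_\rho=B_\rho$, and define $\Delta_w$ and $\nabla_w$ as products along a reduced expression.

We say that a set of objects *generates* the subcategory obtained from it by shifts $(k)[j]$ and cones. No direct summands are taken. For $O\subseteq W$, let $\mathcal K_O$ be generated by the $\Delta_w$ with $w\in O$, and let $\mathcal K^+_O\subseteq\mathcal K^+$ be its closure under colimits.

We use the following known results. They are proved for Coxeter groups and extend to $W$ on multiplying by powers of $B_\rho$.

**Theorem 3.1.**

i) [EW1] The graded morphism spaces of $\mathcal D$ are free of finite rank over $R$, and $\operatorname{RHOM}(\mathbf 1,\mathbf 1)=R$. We have $K_0(\mathcal K)\cong H$, with $[Y(1)]=q[Y]$ and $[\Delta_w]=T_w$.

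ii) [Ab1, Ab2] Consider graded $R$-bimodules $M$, free of finite rank on each side, equipped with a decomposition $M\otimes_RQ=\bigoplus_{w\in W}M^w$ such that $mf=w(f)m$ on $M^w$. Then $\mathcal D$ embeds fully and monoidally in this category, with $B_s=R\otimes_{R^s}R(1)$.

iii) [ARV, §6] The objects $\Delta_w$ and $\nabla_w$ do not depend on the reduced expression, and $\Delta_w$ is inverse to $\nabla_{w^{-1}}$. The complex $\operatorname{RHOM}(\Delta_x,\nabla_y)$ is $R$ for $x=y$ and zero otherwise.

iv) [ARV, §6] If $O$ is downward closed, the $\nabla_w$ with $w\in O$ also generate $\mathcal K_O$. There is a morphism $\Delta_w\to\nabla_w$ with cone in $\mathcal K_{\{x<w\}}$.

It follows that
$$\operatorname{RHOM}(\Delta_x,\Delta_x)=R,\qquad \operatorname{RHOM}(\Delta_x,\Delta_y)=0\ \text{ unless } x\le y. \tag{3.1}$$
The two defining triangles give the following, and its mirror image:
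$$B_s\Delta_w\ \text{ is an extension, in some order, of }\ \Delta_{sw}\ \text{ and }\ \Delta_w(\pm1). \tag{3.2}$$
In particular, if $W_IO=O$, then $\mathcal K_O$ is stable under left multiplication by $\mathcal K_{W_I}$, and likewise on the right.

**Lemma 3.2.** Let $O$ be finite. An object $Y\in\mathcal K_O^+$ lies in $\mathcal K_O$ if and only if $\operatorname{HOM}^*(\Delta_w,Y)$ is finitely generated over $R$ for every $w\in O$.

*Proof.* Necessity follows from Theorem 3.1(i). For sufficiency we use induction on $|O|$. Choose $w$ maximal in $O$ and consider the evaluation map
$$\Delta_w\otimes^L_R\operatorname{RHOM}(\Delta_w,Y)\to Y .$$
Its cone lies in $\mathcal K^+_{O\setminus\{w\}}$. Indeed, this holds for $Y=\Delta_x$ by (3.1), and it is preserved by colimits. The source lies in $\mathcal K_{\{w\}}$ by Hilbert's syzygy theorem. So the cone again satisfies the hypothesis, and induction applies. ∎

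Thus $\mathcal K_O=\mathcal K\cap\mathcal K_O^+$ is closed under summands. By (3.2), every object of $\mathcal K$ lies in $\mathcal K_O$ for some finite $O$.

### 3.2. The algebra of a weight

Fix $\lambda$ and write $I=I_\lambda$, $J=J_\lambda$. Let $\mathcal D_\lambda\subseteq\mathcal D$ be the full graded additive Karoubian subcategory on the products of the $B_s$, $s\in S_\lambda$. Since $W_\lambda$ acts faithfully on $R$, it is a full subcategory of graded $R$-bimodules.

Let $N_\lambda=\operatorname{End}_{R^I}(R)$ be the nilHecke algebra. Let $t_1\cdots t_l$ be a reduced expression of the longest element of $W_I$, and write $\partial_t$ for the Demazure operators. Consider the bimodule maps
$$R\otimes_{R^I}R\to R\otimes_{R^{t_1}}\cdots\otimes_{R^{t_l}}R\to N_\lambda,$$
given by $1\otimes1\mapsto1\otimes\dots\otimes1$ and $f_0\otimes\dots\otimes f_l\mapsto f_0\partial_{t_1}f_1\cdots\partial_{t_l}f_l$. Their composite is bijective, because $R^I\subseteq R$ is a Frobenius extension with trace $\partial_{t_1}\cdots\partial_{t_l}$. Hence $N_\lambda\cong R\otimes_{R^I}R(2l)$ is an algebra in $\mathcal D_\lambda$. Its dual is $N_\lambda^*=R\otimes_{R^I}R$.

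The category $\mathcal K^+_{W_\lambda}$ is the derived category of $\operatorname{Mod}\mathcal D_\lambda$, the abelian category of contravariant linear functors on $\mathcal D_\lambda$. The latter has a right exact monoidal product. On complexes in non-positive degrees the functor $H^0$ is monoidal, so its right adjoint, the inclusion, is lax monoidal. Therefore algebras and algebra maps in $\operatorname{Mod}\mathcal D_\lambda$ give algebras and algebra maps in $\mathcal K^+$.

**Definition 3.3.** The dots and the variables $x_i$ give a morphism
$$U_\lambda=\bigoplus_{s\in J}B_s(-1)\ \oplus\bigoplus_{\substack{1\le i\le r\\ i\ \lambda\text{-odd}}}\mathbf 1(-2)\longrightarrow\mathbf 1 .$$
Let $A_\lambda$ be the cokernel of $N_\lambda U_\lambda\to N_\lambda$ in $\operatorname{Mod}\mathcal D_\lambda$.

The bimodule $N_\lambda$ involves only the even variables, and $U_\lambda$ only the odd ones. So $N_\lambda U_\lambda\cong U_\lambda N_\lambda$ over $N_\lambda$. The image is therefore a two-sided ideal, and $A_\lambda$ is a quotient algebra of $N_\lambda$.

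**Lemma 3.4.** The object $A_\lambda$ lies in $\mathcal K_{W_\lambda}$, and $A_\lambda B_s=0$ for $s\in J$. As left $A_\lambda$-modules,
$$A_\lambda\Delta_s\cong A_\lambda(-1)\quad(s\in I),\qquad A_\lambda\Delta_s\cong A_\lambda(1)[-1]\quad(s\in J).$$
The mirror images of these statements also hold. Moreover $[N_\lambda^*]=\sum_{u\in W_I}q^{-\ell(u)}T_u$.

*Proof.* The values of $A_\lambda$ are finitely generated over $R$, and each $\Delta_w$ with $w\in W_\lambda$ is a bounded complex in $\mathcal D_\lambda$. Lemma 3.2 gives the first claim.

Let $s\in J$. Multiplication by $B_s$ is exact on $\operatorname{Mod}\mathcal D_\lambda$, since $B_s$ is self-dual. The map $B_s(-1)B_s\to B_s$ given by a dot is split by a trivalent vertex. So $A_\lambda B_s=0$, and the triangle defining $\Delta_s$ gives the second isomorphism.

Let $s\in I$. Multiplication $R\otimes_{R^s}R\to R$ is a split surjection of $(R^s,R)$-bimodules with kernel $R(-2)$. Applying $R\otimes_{R^I}-$ gives $N_\lambda\Delta_s\cong N_\lambda(-1)$ as left $N_\lambda$-modules. Now extend scalars to $A_\lambda$.

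The same isomorphism shows that $[N_\lambda^*]$ is a multiple of the stated sum. The graded rank over $R$ is the character $T_s\mapsto q^{-1}$, and comparing ranks shows that the multiple is $1$. ∎

### 3.3. The 2-category

**Definition 3.5.** Let $\mathcal S(\lambda,\mu)$ be the stable category of $(A_\lambda,A_\mu)$-bimodules in $\mathcal K^+$ whose underlying object lies in $\mathcal K$. The 2-category $\widehat{\mathcal S}_P(n,r)$ has objects $\Lambda_P(n,r)$. Its category of 1-morphisms from $\mu$ to $\lambda$ is the homotopy category of $\mathcal S(\lambda,\mu)$, and composition is the relative tensor product.

The hom-categories are triangulated and idempotent complete. Corollary 3.10 will show that they are closed under composition.

Fix $\lambda$, $\mu$ and $d\in D(\lambda,\mu)$. Let $\mathcal S_d^+$, respectively $\mathcal S_d$, consist of the bimodules with underlying object in $\mathcal K^+_{O_d}$, respectively $\mathcal K_{O_d}$. For $w\in O_d$, the free bimodule $G_w=A_\lambda\Delta_wA_\mu$ lies in $\mathcal S_d$ and corepresents $\operatorname{RHOM}(\Delta_w,-)$. So the shifts of the $G_w$ are compact generators of $\mathcal S_d^+$. By Lemma 3.4, every $G_w$ is a shift of $G_d$.

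**Lemma 3.6.** Every object of $\mathcal S(\lambda,\mu)$ is a finite iterated extension of objects of the categories $\mathcal S_d$.

*Proof.* Let $X$ have underlying object in $\mathcal K_Z$, where $Z$ is a finite union of double cosets. Choose $O=O_d\subseteq Z$ with $d$ maximal. By (3.1) there are no nonzero morphisms from $\mathcal K_O$ to $\mathcal K_{Z\setminus O}$. So the underlying object of $X$ lies in a triangle with first term in $\mathcal K_O$ and third term in $\mathcal K_{Z\setminus O}$.

The inclusion of $\mathcal S_d^+$ into all bimodules has a right adjoint. It gives a triangle of bimodules $X'\to X\to X''$, with $X'\in\mathcal S_d^+$ and $\operatorname{RHOM}(\Delta_w,X'')=0$ for all $w\in O$. These conditions determine the underlying triangle, which is therefore the one above. Conclude by induction on $|Z|$. ∎

To study $\mathcal S_d$, define for $Y\in\mathcal K^+_{W_\lambda}$ and $Y'\in\mathcal K^+_{W_\mu}$
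$$\Psi(Y,Y')=\operatorname{RHOM}(\Delta_d,Y\Delta_dY').$$
By (3.1), there are no nonzero morphisms from $\mathcal K_{O_d}$ to the cone of $\Delta_d\to\nabla_d$. So when $Y$ and $Y'$ lie in $\mathcal K$,
$$\Psi(Y,Y')\cong\operatorname{RHOM}(Y^*\Delta_dY'^*,\nabla_d). \tag{3.3}$$

Suppose that $Y\in\mathcal D_\lambda$ and $Y'\in\mathcal D_\mu$. By (3.2), the object $Y^*\Delta_dY'^*$ is a summand of an iterated extension of objects $\Delta_w(k)$. By Theorem 3.1(iii), $\Psi(Y,Y')$ is then concentrated in cohomological degree zero and free over $R$. Its number of generators of degree $k$ is the coefficient of $q^kT_d$ in $[Y^*]T_d[Y'^*]$.

Put $L=I_\lambda\cap dI_\mu d^{-1}$. Let $\Gamma_0=\Psi(N_\lambda,N_\mu)$ be the graded endomorphism ring of the free bimodule $N_\lambda\Delta_dN_\mu$. The endomorphisms of $\Delta_d$ give a ring map $R\to\Gamma_0$.

**Lemma 3.7.** There is an isomorphism of graded rings $\Gamma_0\cong\operatorname{End}_{R^L}(R)$ compatible with the maps from $R$.

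*Proof.* By Lemma 3.4, the coefficient of $T_d$ in $[N_\lambda^*]T_d[N_\mu^*]$ is $\sum_{u\in W_L}q^{-2\ell(u)}$. Hence the two rings have the same graded dimension.

Apply the monoidal functor $-\otimes_RQ$ of Theorem 3.1(ii), keeping the $W$-grading. On morphism spaces this is localization, so it is injective on $\Gamma_0$. It sends $N_\lambda$ to $Q\rtimes W_{I_\lambda}$. It sends $\Delta_d$, up to homotopy, to a $Q$-module of rank one in $W$-degree $d$.

Taking the component of degree $d$ is an equivalence from $(Q\rtimes W_{I_\lambda},Q\rtimes W_{I_\mu})$-bimodules supported on $W_{I_\lambda}dW_{I_\mu}$ to $Q\rtimes W_L$-modules. It sends our free bimodule to the free module of rank one. The ring $Q\rtimes W_L$ is isomorphic to its opposite by a map fixing $Q$. So $\Gamma_0$ embeds in $Q\rtimes W_L$, and acts faithfully and $R^L$-linearly on $Q$.

The submodule $\Gamma_0\cdot1\subset Q$ is finitely generated over $R^L$. Its double dual over $R^L$ is a $\Gamma_0$-stable graded reflexive fractional ideal of $R$. Since $R$ is factorial, this ideal is $fR$ for a homogeneous $f$. Conjugation by $f$ embeds $\Gamma_0$ in $\operatorname{End}_{R^L}(R)$. The graded dimensions force equality. ∎

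Let $R_d$ be the quotient of $R$ by the variables $x_i$ for which $i$ is not in an even cell. There are $o(\lambda)+c(d)$ of these variables, and $W_L$ fixes them. Let $\Gamma=\Psi(A_\lambda,A_\mu)$ be the derived endomorphism algebra of $G_d$.

**Lemma 3.8.** We have $H^j\Gamma=0$ for $j>0$. If $d$ is admissible, then $H^0\Gamma\cong\operatorname{End}_{R_d^L}(R_d)$, compatibly with the maps from $R$.

*Proof.* The functor $\Psi$ preserves colimits in each variable, and on $\mathcal D_\lambda\times\mathcal D_\mu$ it takes values in degree zero. Use projective resolutions ending in $N_\lambda U_\lambda\to N_\lambda$ and $U_\mu N_\mu\to N_\mu$. They show that $H^j\Gamma=0$ for $j>0$, and that $H^0\Gamma$ is the cokernel of
$$\Psi(N_\lambda U_\lambda,N_\mu)\oplus\Psi(N_\lambda,U_\mu N_\mu)\longrightarrow\Gamma_0 .$$
The quotient map $\Gamma_0\to H^0\Gamma$ is extension of scalars, so it is a ring map.

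Multiplication by $x_j$ on the right of $\Delta_d$ equals multiplication by $x_{d(j)}$ on the left. So the summands $\mathbf 1(-2)$ of $U_\lambda$ and $U_\mu$ contribute the ideal generated by the variables killed in $R_d$. These are central in $\Gamma_0$ by Lemma 3.7.

Now let $s\in J_\lambda$. We claim that $d\notin W_{I_\lambda}sdW_{I_\mu}$. Otherwise $us\in W_\lambda\cap dW_{I_\mu}d^{-1}$ for some $u\in W_{I_\lambda}$. This group is generated by $S_\lambda\cap dI_\mu d^{-1}$, so $s\in dI_\mu d^{-1}$. That contradicts admissibility.

Since $s$ commutes with $I_\lambda$, the object $\Delta_sN_\lambda^*\Delta_dN_\mu^*$ lies in $\mathcal K_{W_{I_\lambda}sdW_{I_\mu}}$. By the claim and (3.3), $\Psi(N_\lambda\nabla_s,N_\mu)=0$. Hence the dot $\mathbf 1(-1)\to B_s$ induces an isomorphism onto $\Psi(N_\lambda B_s,N_\mu)$. The image of the other dot is therefore $\alpha_s\Gamma_0$, which lies in the ideal already found.

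The summands of $U_\mu$ indexed by $J_\mu$ are handled by the mirror argument. Lemma 3.7 finishes the proof. ∎

**Proposition 3.9.** If $d$ is not admissible, then $\mathcal S_d^+=0$. If $d$ is admissible, then up to isomorphism there is a unique $X_d\in\mathcal S_d^+$ such that
$$\operatorname{RHOM}(\Delta_d,X_d)\cong R_d$$
as a graded $R$-module in cohomological degree zero. The object $X_d$ lies in $\mathcal S_d$ and generates it.

*Proof.* If $d$ is not admissible, choose $s\in S_\lambda$ and $t\in S_\mu$ of different parities with $sd=dt$. Then $\Delta_s\Delta_d\cong\Delta_d\Delta_t$, and Lemma 3.4 gives $G_d(1)[-1]\cong G_d(-1)$. A bounded complex isomorphic to such a shift of itself is zero. So $G_d=0$ and $\mathcal S_d^+=0$.

Let $d$ be admissible. The shifts of $G_d$ are compact generators, so $\operatorname{RHOM}(\Delta_d,-)$ identifies $\mathcal S_d^+$ with the derived category of graded right $\Gamma$-modules [SS]. Since $\Gamma$ has no positive cohomology, this category has the standard t-structure, whose heart consists of the graded right $H^0\Gamma$-modules.

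We claim that $\mathcal S_d$ consists of the modules whose total cohomology is finitely generated over $H^0\Gamma$. Let $w\in O_d$ and $X\in\mathcal S_d^+$. The graded endomorphism ring of $G_w$ in cohomological degree zero is $\operatorname{HOM}^0(\Delta_w,G_w)$, which is finite over $R$. So $\operatorname{HOM}^*(\Delta_w,X)$ is finitely generated over $R$ exactly when it is finitely generated over that ring. Since $G_w$ is a shift of $G_d$, this condition does not depend on $w$. The claim follows from Lemma 3.2.

By Lemma 3.8, $H^0\Gamma$ is a graded matrix algebra over the polynomial ring $R_d^L$. Up to shift it has one indecomposable graded projective right module, namely $\operatorname{Hom}_{R_d^L}(R_d,R_d^L)$. This is free of rank one over $R_d$, and a suitable shift of it defines $X_d$. Any module isomorphic to $R_d$ over $R$ is free over $R_d^L$, hence projective. This gives uniqueness.

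Finally, every finitely generated graded $H^0\Gamma$-module has a finite resolution by finite sums of shifts of this projective. By truncation, $X_d$ generates $\mathcal S_d$. ∎

Let $\omega=(1^r)$ with all parts declared even, so that $A_\omega=\mathbf 1$. Then $\mathcal V_\lambda=\mathcal S(\lambda,\omega)$ is the category of left $A_\lambda$-modules in $\mathcal K$.

**Corollary 3.10.** The modules $A_\lambda\Delta_d$ with $d\in D(\lambda,\omega)$ generate $\mathcal V_\lambda$. The relative tensor product maps $\mathcal S(\lambda,\mu)\times\mathcal S(\mu,\nu)$ to $\mathcal S(\lambda,\nu)$.

*Proof.* For the pair $(\lambda,\omega)$, every $d$ is admissible and $L=\emptyset$. The complex $\Gamma=\operatorname{RHOM}(\mathbf 1,A_\lambda)$ is concentrated in degree zero, because $A_\lambda$ is a $\mathcal D_\lambda$-module. Thus $\Gamma=R_d$ and $X_d=A_\lambda\Delta_d$. The first claim follows from Lemma 3.6 and Proposition 3.9.

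Consequently any $Y\in\mathcal S(\mu,\nu)$ is, as a left module, an iterated cone of shifts of the $A_\mu\Delta_d$. The underlying object of $X\otimes_{A_\mu}Y$ is then an iterated cone of shifts of the objects $X\Delta_d$, which lie in $\mathcal K$. ∎

## 4. Two useful descriptions

We first describe the 2-category as a commutant, and then describe its 1-morphisms by webs.

### 4.1. Tensor space

Consider the category of free left $N_\lambda$-modules $N_\lambda B$, with $B\in\mathcal D$. Divide it by the morphisms which factor through some $N_\lambda B_sB$ with $s\in J_\lambda$, and by the left multiples of the $\lambda$-odd variables. Call the quotient $\mathcal M_\lambda$. It is spherical on the even blocks (compare [Fe]) and antispherical on the odd blocks (compare [LW]).

**Proposition 4.1.**

i) There is an equivalence $K^b(\mathcal M_\lambda)\simeq\mathcal V_\lambda$.

ii) The category $\mathcal S(\lambda,\mu)$ is equivalent to the $\infty$-category of exact right $\mathcal K$-module functors $\mathcal V_\mu\to\mathcal V_\lambda$.

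iii) Every 1-morphism of $\widehat{\mathcal S}_P(n,r)$ has a left and a right adjoint.

*Proof.* i) Let $B$ be a product of generators of $\mathcal D$. We show by induction that $A_\lambda B$ is an iterated extension of modules $A_\lambda\Delta_d(k)$, with $d\in D(\lambda,\omega)$.

Multiplication by $B_\rho^{\pm1}$ permutes these modules. If $ds\in D(\lambda,\omega)$, apply (3.2) to $\Delta_dB_s$. Otherwise $ds=td$ with $t\in S_\lambda$, so conjugation by $\Delta_d$ sends $\Delta_s$ to $\Delta_t$. Now $B_s$ is the cone of a nonzero map $\mathbf 1(1)[-1]\to\Delta_s$, and this map is unique up to a scalar. Hence $\Delta_dB_s\cong B_t\Delta_d$. By Lemma 3.4, $A_\lambda B_t\Delta_d$ is zero or an extension of $A_\lambda\Delta_d(1)$ and $A_\lambda\Delta_d(-1)$. This completes the induction.

The complex $\operatorname{RHOM}(\Delta_d,A_\lambda)$ vanishes for $d\ne1$ and lies in degree zero for $d=1$. Using duals, it follows that morphisms between the modules $A_\lambda B$, $B\in\mathcal D$, lie in cohomological degree zero. The graded space of morphisms from $A_\lambda B$ to $A_\lambda B'$ is the cokernel of
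$$\operatorname{HOM}^0(B,N_\lambda U_\lambda B')\to\operatorname{HOM}^0(B,N_\lambda B').$$
The image of this map lies in the ideal defining $\mathcal M_\lambda$. Conversely, extension of scalars kills that ideal, since it kills the odd variables and $A_\lambda B_s=0$ for $s\in J_\lambda$. So $K^b(\mathcal M_\lambda)$ embeds fully in $\mathcal V_\lambda$. It is everything by Corollary 3.10.

ii) By [HA, Theorem 4.8.4.1], bimodules in $\mathcal K^+$ are equivalent to colimit-preserving $\mathcal K^+$-linear functors between the categories of all left modules. By Corollary 3.10, $\mathcal V_\lambda$ is the category of compact left modules. The functor $X\otimes_{A_\mu}-$ preserves compact modules exactly when the underlying object of $X$ lies in $\mathcal K$.

iii) Since $X\otimes_{A_\mu}-$ preserves compact objects, its right adjoint preserves colimits. The adjoint is $\mathcal K^+$-linear, because objects of $\mathcal K$ have duals. So it is given by a bimodule, whose underlying object represents $Y\mapsto\operatorname{Hom}_{A_\lambda}(XY,A_\lambda)$.

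This representing object is an exact functor of the left module $X$, and for $X=A_\lambda\Delta_d$ it is $\Delta_d^{-1}A_\lambda$. By Corollary 3.10 it always lies in $\mathcal K$. The same argument with right modules gives the other adjoint. ∎

**Remark 4.2.** Let $P=\emptyset$. Then $\Gamma=\Gamma_0$, so $X_d$ is a summand of a shift of $G_d$. Morphisms between the free bimodules $N_\lambda BN_\mu$, $B\in\mathcal D$, lie in cohomological degree zero. So $\mathcal S(\lambda,\mu)$ is the bounded homotopy category of their summands. Under the Morita equivalence between $N_\lambda$ and $R^{I_\lambda}$, these summands are the extended singular Soergel bimodules. This is the $y=0$ version of the target of the 2-representation in [MT1].

### 4.2. Webs

An algebra map $A_\nu\to A_\lambda$ makes $A_\lambda$ into a 1-morphism in either direction. We use two kinds of such maps.

- If $\nu$ refines $\lambda$, with inherited parities, we obtain *splits* and *merges*.
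- If $\lambda$ arises from $\nu$ by declaring some one-element even blocks odd, we obtain *parity changes*.

In both cases the map is induced by $N_\nu\subseteq N_\lambda$. Indeed, over $\mathcal D_\lambda$ the complex $A_\nu$ lies in non-positive degrees, and its $H^0$ is the cokernel of $N_\nu U_\nu\to N_\nu$.

We call $X_d$ a *braid* if $dS_\mu d^{-1}=S_\lambda$ and $d$ has no mixed cells. It moves whole blocks around a cylinder. For example, take $P=\emptyset$, $r=n$ and $\lambda=\mu=(1^n)$. The braids $B_\rho^{\pm1}$ then play the role of the two extra generating 1-morphisms of [MT2].

**Proposition 4.3.** Braids are invertible. Every $X_d$ is the composite of a split, a parity change, a braid, a parity change and a merge. Hence every 1-morphism is an iterated cone of shifts of such webs.

*Proof.* Let $X_d$ be a braid. The element $1\in R_d$ gives a map of left modules $A_\lambda\Delta_d\to X_d$. It induces an isomorphism on $\operatorname{RHOM}(\Delta_d,-)$, and both modules are supported on $W_\lambda d$. So it is an isomorphism. Likewise $\Delta_dA_\mu\cong X_d$ as right modules.

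Thus $X_d\otimes_{A_\mu}-$ sends $A_\mu Y$ to $A_\lambda\Delta_dY$, and acts on underlying objects as multiplication by $\Delta_d$. On morphisms out of $A_\mu Y$ it is the bijection $\operatorname{Hom}(Y,M)\to\operatorname{Hom}(\Delta_dY,\Delta_dM)$. So it is an equivalence.

Now let $d$ be any admissible element. Let $\nu$ be the refinement of $\lambda$ into the cells of $d$, and let $\nu'$ be the corresponding refinement of $\mu$. Declare all mixed cells odd on both sides. For the resulting pair, $d$ defines a braid $Y$ with $\operatorname{RHOM}(\Delta_d,Y)=R_d$. Regard $Y$ as an $(A_\nu,A_{\nu'})$-bimodule through the parity changes, and put
$$X=A_\lambda\otimes_{A_\nu}Y\otimes_{A_{\nu'}}A_\mu\ \in\mathcal S_d .$$
By the uniqueness in Proposition 3.9, it suffices to show that $\operatorname{RHOM}(\Delta_d,-)$ kills the cone of $Y\to X$.

Let $C$ and $C'$ be the cones of $A_\nu\to A_\lambda$ and $A_{\nu'}\to A_\mu$. The cone of $Y\to X$ is an extension of
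$$C\otimes_{A_\nu}Y\otimes_{A_{\nu'}}A_\mu\qquad\text{and}\qquad Y\otimes_{A_{\nu'}}C' .$$

Both $\operatorname{RHOM}(\mathbf 1,A_\nu)$ and $\operatorname{RHOM}(\mathbf 1,A_\lambda)$ are the quotient of $R$ by the odd variables. So $\operatorname{RHOM}(\mathbf 1,C)=0$. Since $C$ is an $A_\nu$-module, Lemma 3.4 gives $\operatorname{RHOM}(\Delta_u,C)=0$ for all $u\in W_\nu$.

By Theorem 3.1(iii) and (iv), $C$ has a filtration indexed by $u\in W_\lambda$, whose $u$th piece is built from $\nabla_u$ and is detected by $\operatorname{RHOM}(\Delta_u,C)$. So only elements $u\notin W_\nu$ occur. By the bar resolution, the first object above is then built by colimits from shifts of the $\nabla_u\Delta_d\Delta_v$, with $u\in W_\lambda\setminus W_\nu$ and $v\in W_\mu$. By (3.3),
$$\Psi(\nabla_u,\Delta_v)=\operatorname{RHOM}(\Delta_{u^{-1}d}\nabla_{v^{-1}},\nabla_d)=0,$$
because $d\notin u^{-1}dW_\mu$. The mirror argument handles the second object. ∎

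Since braids permute blocks, $\widehat{\mathcal S}_P(n,r)$ depends up to equivalence only on $n$, $r$ and $|P|$.

Let $n\ge2$ and read colors modulo $n$. For $\lambda=\mu\pm(\epsilon_i-\epsilon_{i+1})$, where the $\epsilon_i$ are the unit vectors, put $\mathcal E_{\pm i}\mathbf 1_\mu=X_d$. Here $d=1$ for $i<n$ and $d=\rho^{\mp1}$ for $i=n$. We set it to zero if $\lambda$ has a negative entry.

**Corollary 4.4.** If exactly one of $i$ and $i+1$ lies in $P$, then $\mathcal E_{\pm i}^2\mathbf 1_\mu\cong0$.

*Proof.* Let $\nu$ be the middle weight and $\lambda$ the final one. Each block of $\nu$ is carried into a block of $\lambda$ by $d$, or into a block of $\mu$ by $d^{-1}$. So $\Delta_d\Delta_u\Delta_d\in\mathcal K_{W_\lambda d^2W_\mu}$ for all $u\in W_\nu$. By the bar resolution, the composite lies in $\mathcal S^+_{d^2}$. The two moved strands form a mixed cell of $d^2$, so this category is zero by Proposition 3.9. ∎

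## 5. The Grothendieck group

Put
$$K_0(\widehat{\mathcal S}_P(n,r))=\bigoplus_{\lambda,\mu\in\Lambda_P(n,r)}K_0(\mathcal S(\lambda,\mu)).$$
This is a $\mathbb Z[q^{\pm1}]$-algebra, with $q[X]=[X(1)]$. Write $|X|\in H$ for the class of the complex underlying a bimodule $X$. Write $a\doteq b$ if $a=\pm q^kb$ for some $k$.

For $Y\in\mathcal K$, let $\langle w,[Y]\rangle\in\mathbb Z[q^{\pm1}]$ be the class of $\operatorname{RHOM}(\Delta_w,Y)$ in the Grothendieck group of finitely generated graded $R$-modules, where $[R(k)]=q^k$. By (3.1), the matrix $\langle w,T_x\rangle$ is unitriangular. So if $h\in H$ is supported on a finite set $O$, its coefficients are linear combinations of the $\langle w,h\rangle$ with $w\in O$.

**Lemma 5.1.** For admissible $d\in D(\lambda,\mu)$,
$$|X_d|\doteq(q-q^{-1})^{o(\lambda)+c(d)}\,\theta_d .$$

*Proof.* For $s\in S_\lambda$ we have $\Delta_sX_d=(\Delta_sA_\lambda)\otimes_{A_\lambda}X_d$. So Lemma 3.4 gives $T_s|X_d|=\chi_\lambda(T_s)|X_d|$, and similarly on the right. By Lemma 2.2, $|X_d|=f\theta_d$ for some $f\in\mathbb Z[q^{\pm1}]$.

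If $w=udv$ with the lengths adding, then
$$\langle w,\theta_d\rangle=\langle d,T_u^{-1}\theta_dT_v^{-1}\rangle\doteq\langle d,\theta_d\rangle .$$
So $\langle d,\theta_d\rangle$ divides every coefficient of $\theta_d$, and is therefore a unit. Finally, the Koszul resolution of $R_d$ gives
$$f\,\langle d,\theta_d\rangle=[R_d]=(1-q^{-2})^{o(\lambda)+c(d)} .\qquad∎$$

Taking $\mu=\omega$ and $d=1$ gives $|A_\lambda|=\kappa_\lambda z_\lambda$, with $\kappa_\lambda\doteq(q-q^{-1})^{o(\lambda)}$.

**Definition 5.2.** For $X\in\mathcal S(\lambda,\mu)$, let $\gamma[X]\colon z_\mu H\to z_\lambda H$ be the $H$-linear map with $z_\mu\mapsto\kappa_\lambda^{-1}|X|$.

**Theorem 5.3.** Let $\Bbbk$ be any field, let $n,r\ge1$ and let $P\subseteq\{1,\dots,n\}$. The classes $[X_d]$ form a $\mathbb Z[q^{\pm1}]$-basis of $K_0(\widehat{\mathcal S}_P(n,r))$. The map $\gamma$ is a well-defined algebra isomorphism
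$$\gamma\colon K_0(\widehat{\mathcal S}_P(n,r))\xrightarrow{\ \sim\ }\widehat{\mathbf S}{}'_P(n,r),\qquad \gamma[X_d]\doteq(q-q^{-1})^{c(d)}\phi_d .$$
In particular, $\gamma$ becomes an isomorphism onto $\widehat{\mathbf S}_P(n,r)$ once $q-q^{-1}$ is inverted, and hence over $\mathbb Q(q)$. If all colors have the same parity, nothing needs to be inverted.

*Proof.* By Lemma 3.6 and Proposition 3.9, the classes $[X_d]$ with $d$ admissible span $K_0(\mathcal S(\lambda,\mu))$. By Lemma 5.1,
$$\kappa_\lambda^{-1}|X_d|\doteq(q-q^{-1})^{c(d)}\theta_d .$$
So $\gamma$ is well defined and has the stated values. These values form a basis of $\widehat{\mathbf S}{}'_P(n,r)$ by Lemma 2.2. Hence the $[X_d]$ form a basis and $\gamma$ is bijective.

It remains to check multiplicativity. The same argument for the pair $(\lambda,\omega)$ gives an isomorphism
$$K_0(\mathcal V_\lambda)\cong z_\lambda H,\qquad [Y]\mapsto\kappa_\lambda^{-1}|Y| ,$$
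which sends $[A_\lambda\Delta_d]$ to $z_\lambda T_d$. The functor $X\otimes_{A_\mu}-$ sends $A_\mu\Delta_d$ to $X\Delta_d$. On Grothendieck groups it therefore sends $z_\mu T_d$ to $\kappa_\lambda^{-1}|X|T_d$, so it induces $\gamma[X]$. Composition of 1-morphisms corresponds to composition of these functors. Thus $\gamma$ is multiplicative and unital.

If all colors have the same parity, then $c(d)=0$ for every $d$. ∎

The same proof with the symmetric group in place of $W$ gives the corresponding result for the finite $q$-Schur superalgebras.

When both parities occur, one would like to remove the factors $q-q^{-1}$. The next result shows that this cannot be done while keeping both the Hecke category and the vanishing relation of an odd block.

**Proposition 5.4.** Let $J\subseteq\{s_1,\dots,s_{r-1}\}$. If $Y\in\mathcal K$ satisfies $B_sY\cong0$ for all $s\in J$, then $[Y]\in(q-q^{-1})^{|J|}H$.

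*Proof.* For $s\in J$, left multiplication by $\alpha_s$ on $Y$ factors through $B_sY$, so it is zero. Hence $\operatorname{HOM}^*(\Delta_w,Y)$ is a finitely generated module over the polynomial ring $R/(\alpha_s:s\in J)$. It has a finite free resolution over that ring. So $\langle w,[Y]\rangle$ is divisible by $(1-q^{-2})^{|J|}$ for every $w$. Unitriangularity gives the result. ∎

To apply this, suppose that a 2-category with triangulated hom-categories categorifies the whole integral form $\widehat{\mathbf S}_P(n,r)$. Suppose also that on some weight with all parts at most $1$ it restricts to $\mathcal K$, with its usual Grothendieck group. For $s\in J_\lambda$ we have $(T_s+q)z_\lambda=0$. Nevertheless, no lift $X$ of the inclusion $z_\lambda H\to H$ can satisfy $B_sX\cong0$. Composing such an $X$ with a lift of the projection $H\to z_\lambda H$ would give an object of $\mathcal K$ of class $z_\lambda$ which is killed by $B_s$. But $z_\lambda$ is not divisible by $q-q^{-1}$.
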